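# Interpolation of compact operators: a short proof of the Cwikel–Kalton theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T$ be an operator between Banach couples $(X_0,X_1)$ and $(Y_0,Y_1)$ which is compact from $X_0$ to $Y_0$. Cwikel and Kalton gave four conditions, each of which makes $T:[X_0,X_1]_\theta\to[Y_0,Y_1]_\theta$ compact. They also proved compactness on the Gustavsson–Peetre space for arbitrary couples. We derive all of these results from three short lemmas, without the duality or reiteration theorems.

## 1. Introduction

Let $\mathbf X=(X_0,X_1)$ and $\mathbf Y=(Y_0,Y_1)$ be complex Banach couples and fix $0<\theta<1$. Write $X_\theta=[X_0,X_1]_\theta$ and $Y_\theta=[Y_0,Y_1]_\theta$. Let $T:X_0+X_1\to Y_0+Y_1$ be linear, with norm at most $1$ from $X_j$ to $Y_j$ for $j=0,1$. The following problem goes back to Calderón [4].

**Question 1.** *If $T:X_0\to Y_0$ is compact, must $T:X_\theta\to Y_\theta$ be compact?*

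Krasnosel'skii [12] treated $L_p$ spaces, and Calderón treated couples $\mathbf Y$ with a suitable approximation property. The analogous question for the real method was settled in [5] and [7]. The survey [9] gives the later history. A recent preprint [17] announces a general affirmative answer, but we could not verify its argument, and the later paper [13] still lists the question as open. We do not settle it here.

Our subject is the following result of Cwikel and Kalton [8].

**Main Theorem.** *Suppose that $T:X_0\to Y_0$ is compact. Then $T$ maps the Gustavsson–Peetre space $\langle X_0,X_1,\theta\rangle$ compactly into $Y_\theta$. Moreover, $T:X_\theta\to Y_\theta$ is compact under any one of these hypotheses:*

- (i) *$X_0$ is a UMD-space;*
- (ii) *$X_0$ is reflexive and $X_0=[W,X_1]_\alpha$ for some Banach couple $(W,X_1)$ and some $0<\alpha<1$;*
- (iii) *$Y_0=[Z,Y_1]_\alpha$ for some Banach couple $(Z,Y_1)$ and some $0<\alpha<1$;*
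- (iv) *$X_0$ and $X_1$ are complexified Banach lattices of measurable functions on the same measure space.*

The proof in [8] first reduces to functions with only high frequencies, using de la Vallée Poussin means and several estimates for Fourier coefficients. Case (ii) also needs reiteration. Case (iii) needs, in addition, Calderón's duality theorem, his second complex method, and theorems of Bergh and Schauder. Schonbek [18] later gave a more unified treatment based on equicontinuity, including another proof of (ii); we rely on [9] for this description of his work. The duality argument is developed further in [10].

Two devices allow us to omit all of that machinery.

- We approximate $Tf$ on the inner circle of an annulus by finite dimensional Laurent polynomials of degree bounded above (Lemma 1). These may be very large on the outer circle, but that does no harm, because we only use their *differences*. This gives (i), (iv) and the Gustavsson–Peetre assertion.
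- We move to a larger annulus by one explicit Cauchy integral (Lemma 3). Cases (ii) and (iii) then follow from the theorems of Arzelà–Ascoli and Mazur.

Several ideas come from [8]: the use of the annulus and of inequality (1) below, the separation of large and small coefficients in Theorem 4, and the Riesz projection of a finitely valued approximation in Theorem 6. Lemma 2 is a standard Ehrling type inequality, and a variant of it appears in [8]. The role of equicontinuity in (ii) is due to Schonbek. The integral in Lemma 3 is the classical solution of an additive Cousin problem. What we believe to be new is Lemma 1, and the compactness assertion of Lemma 3 with the resulting direct proof of (iii).

We now give the definitions and the background results that we use. The closed unit ball of $A$ is $B_A$, and $m$ is normalized Haar measure on the unit circle $\mathbb T$. All $L_p$ norms are taken over $(\mathbb T,m)$.

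*1. The complex method.* For $0<r\le1$, let $\mathcal F_r(A_0,A_1)$ consist of the continuous functions $f:\{r\le|z|\le e\}\to A_0+A_1$ which are analytic in the interior, $A_0$-continuous on $|z|=r$ and $A_1$-continuous on $|z|=e$. The norm is the larger of the two boundary supremum norms. We write $\mathcal F$ for $\mathcal F_1$.

Let $0<\sigma<1$ and $\rho=r^{1-\sigma}e^\sigma$. By [6], the values $f(\rho)$, with the quotient norm, form the space $[A_0,A_1]_\sigma$ up to equivalence of norms. We give $X_\theta$ and $Y_\theta$ the quotient norms coming from $r=1$.

By Cauchy's theorem, the Laurent coefficients $\hat f(k)$ can be computed on either boundary circle. Hence they lie in $A_0\cap A_1$, and $\|\hat f(k)\|_{A_1}\le e^{-k}\|f\|$. Taking Fejér means shows that the Laurent polynomials in the unit ball of $\mathcal F_r$ are dense in that ball.

Calderón's inequality ([4, §9.4] or [1, Lemma 4.3.2]), applied to $\xi\mapsto e^{(\xi-\sigma)^2}f(r^{1-\xi}e^{\xi})$ on the unit strip, gives
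$$
\|f(\rho)\|_{[A_0,A_1]_\sigma}\le C\Big(\int\|f(r\zeta)\|_{A_0}\,dm(\zeta)\Big)^{1-\sigma}\Big(\int\|f(e\zeta)\|_{A_1}\,dm(\zeta)\Big)^{\sigma},\tag{1}
$$
with $C=C(r,\sigma)$. Applying (1) to differences yields:

$(*)$ *If a bounded subset of $\mathcal F_r(A_0,A_1)$ restricts to a relatively compact subset of $C(r\mathbb T,A_0)$, then its values at $\rho$ are relatively compact in $[A_0,A_1]_\sigma$.*

*2. The Gustavsson–Peetre method* [11]. The space $\langle X_0,X_1,\theta\rangle$ consists of the sums $x=\sum_{k\in\mathbb Z}x_k$, convergent in $X_0+X_1$, with $x_k\in X_0\cap X_1$ and
$$
\max_{j=0,1}\ \sup\Big\|\sum_{k}\lambda_ke^{(j-\theta)k}x_k\Big\|_{X_j}<\infty .
$$
The supremum is over finitely supported scalar sequences with $|\lambda_k|\le1$. The norm is the infimum of this quantity over all representations. Peetre's space $\langle X_0,X_1\rangle_\theta$ [16] also requires the two weighted series to converge unconditionally, so it embeds contractively in $\langle X_0,X_1,\theta\rangle$.

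*3. UMD-spaces.* A space $X$ is UMD exactly when the Riesz projection is bounded on $L_2(X)$ [2, 3]. Let $P_n$ denote the projection onto the frequencies $k\le n$. Since multiplication by $\zeta$ is an isometry, the operators $P_n$ then all have the same finite norm on $L_2(X)$.

Finally, we use the Bartle–Graves theorem in the form [14, Proposition 7.2]: a bounded linear surjection between Banach spaces has a continuous right inverse $s$ satisfying $\|s(y)\|\le C\|y\|$.

## 2. Some preliminary results

From now on $T:X_0\to Y_0$ is assumed to be compact.

**Lemma 1.** *Let $\mathcal E\subset B_{\mathcal F(\mathbf Y)}$. Suppose that for every $\epsilon>0$ there are a finite dimensional space $E\subset Y_0\cap Y_1$ and an integer $n$ with the following property: each $\varphi\in\mathcal E$ is within $\epsilon$, in $L_1(Y_0)$, of a Laurent polynomial*
$$
h_\varphi(z)=\sum_{k\le n}y_kz^k,\qquad y_k\in E .
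$$
*Then $\{\varphi(e^\theta):\varphi\in\mathcal E\}$ is relatively compact in $Y_\theta$.*

*Proof.* Fix $\epsilon$. All the coefficients satisfy $\|y_k\|_{Y_0}\le1+\epsilon$, so they lie in one compact subset of $E$. On the ring $e^\theta\le|z|\le e$, the tails $\sum_{k<-N}y_kz^k$ are therefore $O(e^{-N\theta})$, uniformly in $\varphi$. Only the coefficients with $-N\le k\le n$ remain, so the $h_\varphi$ form a totally bounded set of $E$-valued functions on this ring, for uniform convergence.

All norms on $E$ are equivalent. Hence we can divide $\mathcal E$ into finitely many classes so that, for $\varphi,\psi$ in the same class, $d=h_\varphi-h_\psi$ satisfies
$$
\|d(e^\theta)\|_{Y_\theta}\le\epsilon,\qquad \max_{|z|=e}\|d(z)\|_{Y_1}\le1 .
$$
The function $\varphi-\psi-d$ has $L_1(Y_0)$ norm at most $2\epsilon$ on $\mathbb T$, and $Y_1$ norm at most $3$ on $|z|=e$. By (1),
$$
\|\varphi(e^\theta)-\psi(e^\theta)\|_{Y_\theta}\le\epsilon+C(2\epsilon)^{1-\theta}3^\theta .
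$$
As $\epsilon$ is arbitrary, the set of values is totally bounded. ∎

**Lemma 2.** *For every $\epsilon>0$ there is a bounded operator $U$ from $X_0+X_1$ into a Euclidean space $\mathbb C^N$ such that*
$$
\|Tx\|_{Y_0}\le\epsilon\|x\|_{X_0}+|Ux|\qquad(x\in X_0).\tag{2}
$$

*Proof.* Let $K$ be the compact set of those $y$ in the $Y_0$-closure of $T(B_{X_0})$ which have $\|y\|_{Y_0}\ge\epsilon$. Each $y\in K$ is nonzero in $Y_0+Y_1$, so some $y^*\in(Y_0+Y_1)^*$ satisfies $|\langle y,y^*\rangle|>\|y\|_{Y_0}$. This inequality persists in a $Y_0$-neighbourhood of $y$. Thus finitely many functionals $y_1^*,\dots,y_N^*$ suffice for all of $K$. Put $Ux=(\langle Tx,y_i^*\rangle)_{i\le N}$. Then (2) holds when $\|x\|_{X_0}=1$, and hence always. ∎

Since $U$ is bounded on $X_1$, we also have
$$
|U\hat f(k)|\le\|U\|e^{-k}\qquad(f\in B_{\mathcal F(\mathbf X)}).\tag{3}
$$

The next lemma contains a case of the reiteration theorem [4, 6], together with an extra compactness property.

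**Lemma 3.** *Let $A_0=[V,A_1]_\alpha$ with $0<\alpha<1$. Put $r=e^{-\alpha/(1-\alpha)}$ and $\mathcal G=\mathcal F_r(V,A_1)$.*

(a) *Restriction to $1\le|z|\le e$ maps $\mathcal G$ boundedly into $\mathcal F(A_0,A_1)$.*

(b) *There is a map $f\mapsto\tilde f$ from $\mathcal F(A_0,A_1)$ to $\mathcal G$ with $\tilde f(e^\theta)=f(e^\theta)$ and $\|\tilde f\|\le C\|f\|$.*

(c) *For this map and any compact $K\subset A_0$, the set $\{\tilde f|_{r\mathbb T}:f(\mathbb T)\subset K\}$ is relatively compact in $C(r\mathbb T,V)$.*

*Proof.* Since $r^{1-\alpha}e^\alpha=1$, evaluation at $1$ maps $\mathcal G$ boundedly onto $A_0$. Rotations act isometrically and continuously on $\mathcal G$, so $\|G(\zeta)\|_{A_0}\le C\|G\|_{\mathcal G}$ for $\zeta\in\mathbb T$. This proves (a) for Laurent polynomials, and by density in general.

Let $s:A_0\to\mathcal G$ be a Bartle–Graves right inverse of evaluation at $1$. Given $f$, put
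$$
G_\zeta(z)=s(f(\zeta))(z/\zeta),\qquad \kappa(z,\zeta)=\frac{\zeta}{\zeta-z}-\frac{\zeta}{\zeta-e^\theta}\qquad(\zeta\in\mathbb T).
$$
Then $\zeta\mapsto G_\zeta$ is continuous into $\mathcal G$, with $\|G_\zeta\|\le C\|f\|$ and $G_\zeta(\zeta)=f(\zeta)$. Define
$$
\tilde f(z)=\int G_\zeta(z)\kappa(z,\zeta)\,dm(\zeta)+
\begin{cases}0,& r\le|z|<1,\\ f(z),&1<|z|\le e.\end{cases}\tag{4}
$$
We check that $\tilde f$ continues analytically across $\mathbb T$. The integral $\int f(\zeta)\frac{\zeta}{\zeta-z}\,dm(\zeta)$ equals $\sum_{k\ge0}\hat f(k)z^k$ for $|z|<1$, and equals $-\sum_{k<0}\hat f(k)z^k$ for $|z|>1$. So on both sides of $\mathbb T$,
$$
\tilde f(z)=\sum_{k\ge0}\hat f(k)z^k+\int\Big(\frac{G_\zeta(z)-G_\zeta(\zeta)}{\zeta-z}-\frac{G_\zeta(z)}{\zeta-e^\theta}\Big)\zeta\,dm(\zeta).
$$
The singularity at $z=\zeta$ is removable, so the right side is analytic in $r<|z|<e$ with values in $V+A_1$.

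Near the two boundary circles $\kappa$ is continuous and bounded. Thus (4) shows that $\tilde f\in\mathcal G$ and $\|\tilde f\|\le C\|f\|$. Since $\kappa(e^\theta,\zeta)=0$, we have $\tilde f(e^\theta)=f(e^\theta)$. This proves (b).

For (c), consider the functions $z\mapsto s(y)(z/\zeta)\kappa(z,\zeta)$ on $r\mathbb T$. They depend continuously on $(y,\zeta)\in K\times\mathbb T$, so they form a compact subset of $C(r\mathbb T,V)$. By (4), $\tilde f|_{r\mathbb T}$ lies in the closed convex hull of this set, which is compact by Mazur's theorem. ∎

## 3. The main results

We begin with unconditional series, which account for the Gustavsson–Peetre space and for lattices.

**Theorem 4.** *Let $\mathcal E$ consist of those $f\in B_{\mathcal F(\mathbf X)}$ such that $\|\sum_k\lambda_k\hat f(k)\|_{X_0}\le1$ for every finitely supported sequence with $|\lambda_k|\le1$. Then $\{Tf(e^\theta):f\in\mathcal E\}$ is relatively compact in $Y_\theta$.*

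*Proof.* Fix $\epsilon>0$ and take $U$ from Lemma 2. Choosing the $\lambda_k$ separately for each coordinate of $U$ gives
$$
\sum_k|U\hat f(k)|\le M:=1+N\|U\|\qquad(f\in\mathcal E).
$$
Put $\delta=\epsilon^2/M$ and $\Lambda=\{k:|U\hat f(k)|>\delta\}$. This set has at most $L=M/\delta$ elements. By (3), it is bounded above by an integer $n$ independent of $f$.

The function $g=f-\sum_{k\in\Lambda}\hat f(k)z^k$ has $X_0$ norm at most $2$ on $\mathbb T$. Parseval's identity gives $\|Ug\|_{L_2}^2\le\delta M=\epsilon^2$. Hence $\|Tg\|_{L_2(Y_0)}\le3\epsilon$, by (2).

Let $D$ be a finite subset of $T(B_{X_0}\cap X_1)$ which is $\epsilon/L$-dense in that set for the norm of $Y_0$. For $k\in\Lambda$, choose $y_k\in D$ within $\epsilon/L$ of $T\hat f(k)$. Then
$$
\Big\|Tf-\sum_{k\in\Lambda}y_kz^k\Big\|_{L_2(Y_0)}\le4\epsilon,
$$
and Lemma 1 applies with $E=\operatorname{span}D$. ∎

**Corollary 5.** (a) *$T$ maps $\langle X_0,X_1,\theta\rangle$, and hence also $\langle X_0,X_1\rangle_\theta$, compactly into $Y_\theta$.*

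(b) *In case* (iv), *$T:X_\theta\to Y_\theta$ is compact.*

*Proof.* (a) Let $K$ be the closure in $Y_\theta$ of the set in Theorem 4. It is compact, so it is also closed in $Y_0+Y_1$. An element $x$ of the open unit ball of $\langle X_0,X_1,\theta\rangle$ has a representation $\sum x_k$ for which every $f_N(z)=\sum_{|k|\le N}e^{-\theta k}x_kz^k$ belongs to $\mathcal E$. Since $f_N(e^\theta)\to x$ in $X_0+X_1$, we obtain $Tx\in K$.

(b) By (a) and density, it suffices to bound $x=f(e^\theta)$ in $\langle X_0,X_1,\theta\rangle$ for Laurent polynomials $f\in B_{\mathcal F(\mathbf X)}$. We include the standard argument (cf. [4, §13.6] and [15]). It uses only the lattice property: if $u$ is measurable, $|u|\le|v|$ and $v\in X_j$, then $u\in X_j$ and $\|u\|_{X_j}\le\|v\|_{X_j}$.

Define $u_j=\int|f(e^j\zeta)|\,dm(\zeta)$ pointwise on the measure space. The Riemann sums of this integral lie in $B_{X_j}$ and differ from $u_j$ by at most $o(1)\sum_k|\hat f(k)|$. Hence $u_j\in B_{X_j}$. The scalar case of (1) gives $|x|\le Cu_0^{1-\theta}u_1^\theta$.

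The disjoint sets $\Omega_k=\{e^ku_0\le u_1<e^{k+1}u_0\}$ therefore cover the set where $x\ne0$. The functions $x_k=x1_{\Omega_k}$ satisfy
$$
e^{(j-\theta)k}|x_k|\le Ce\,u_j1_{\Omega_k}\qquad(j=0,1).
$$
Using $j=0$ for $k<0$ and $j=1$ for $k\ge0$, we see that $\sum x_k$ converges to $x$ in $X_0+X_1$. By disjointness, the same estimates give $\|x\|_{\langle X_0,X_1,\theta\rangle}\le Ce$. ∎

**Theorem 6.** *If $X_0$ is a UMD-space, then $T:X_\theta\to Y_\theta$ is compact.*

*Proof.* Let $\gamma$ be the common norm of the $P_n$ on $L_2(X_0)$. Fix $\epsilon>0$, take $U$ from Lemma 2, and choose $n$ with $\|U\|\sum_{k>n}e^{-k}\le\epsilon$. Choose a finite set $D\subset B_{X_0}\cap X_1$ such that $U(D)$ is $\epsilon$-dense in $U(B_{X_0}\cap X_1)$.

Given a Laurent polynomial $f\in B_{\mathcal F(\mathbf X)}$, take a measurable $u:\mathbb T\to D$ with $|Uf-Uu|\le\epsilon$, and put $g=P_nu$. Then $\|f-g\|_{L_2(X_0)}\le1+\gamma$ and
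$$
U(f-g)=P_nU(f-u)+(I-P_n)Uf .
$$
Each term on the right has $L_2$ norm at most $\epsilon$, the first by Parseval's identity and the second by (3). So (2) gives
$$
\|Tf-Tg\|_{L_2(Y_0)}\le(\gamma+3)\epsilon .
$$
The function $Tg$ takes values in the finite dimensional space $E=\operatorname{span}T(D)$ and has no frequencies above $n$. Its Fourier partial sums converge to it in $L_2(E)$, so Lemma 1 applies to the functions $Tf$. The elements $f(e^\theta)$ are dense in $B_{X_\theta}$, which completes the proof. ∎

**Theorem 7.** *If $X_0=[W,X_1]_\alpha$ is reflexive, where $0<\alpha<1$, then $T:X_\theta\to Y_\theta$ is compact.*

*Proof.* Apply Lemma 3 to $X_0=[W,X_1]_\alpha$, and let $f$ range over $B_{\mathcal F(\mathbf X)}$. By part (a), the restrictions of the $\tilde f$ are bounded in $\mathcal F(\mathbf X)$. The circle $\mathbb T$ is interior to the larger annulus, so Cauchy's estimates make the $\tilde f$ equicontinuous on $\mathbb T$ in the norm of $W+X_1$.

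Suppose a bounded sequence in $X_0$ tends to zero in $W+X_1$. Its only possible weak cluster point in $X_0$ is $0$, so by reflexivity it is weakly null. The compact operator $T$ then sends it to a norm null sequence in $Y_0$.

It follows that the functions $T\tilde f:\mathbb T\to Y_0$ are equicontinuous. Their values lie in one compact set. By the Arzelà–Ascoli theorem and $(*)$, the elements $T\tilde f(e^\theta)=Tf(e^\theta)$ form a relatively compact subset of $Y_\theta$. ∎

**Theorem 8.** *If $Y_0=[Z,Y_1]_\alpha$, where $0<\alpha<1$, then $T:X_\theta\to Y_\theta$ is compact.*

*Proof.* Apply Lemma 3 to $Y_0=[Z,Y_1]_\alpha$. For $f\in B_{\mathcal F(\mathbf X)}$, the functions $Tf$ map $\mathbb T$ into one compact subset of $Y_0$. By parts (b) and (c), the functions $\widetilde{Tf}$ are bounded in $\mathcal G$ and relatively compact in $C(r\mathbb T,Z)$.

By $(*)$, their values $Tf(e^\theta)$ are relatively compact in the space $\{G(e^\theta):G\in\mathcal G\}$ with its quotient norm. By part (a), this space embeds continuously in $Y_\theta$. ∎

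Corollary 5 and Theorems 6, 7 and 8 together prove the Main Theorem.

*Remark.* Lemma 1 also answers Question 1 when the closure $Y_0^\circ$ of $Y_0\cap Y_1$ in $Y_0$ has the approximation property. Choose a finite rank operator $S$ on $Y_0^\circ$ with $\|y-Sy\|_{Y_0}<\epsilon$ on the closure of $T(B_{X_0}\cap X_1)$. After a small perturbation, we may assume that $S$ is bounded from $Y_0+Y_1$ to $Y_0\cap Y_1$. Indeed, its vectors can be moved by density. Its functionals can be moved because $(Y_0+Y_1)^*$ separates the points of $Y_0^\circ$, and so, by the Mackey–Arens theorem, is dense in $(Y_0^\circ)^*$ for uniform convergence on compact sets.

For a Laurent polynomial $f\in B_{\mathcal F(\mathbf X)}$, the polynomial $P_nSTf$ is then within $\epsilon+\|S\|e^{-n}$ of $Tf$ in $L_1(Y_0)$, and Lemma 1 applies. No uniform bound on the approximating operators is needed, on either $Y_0$ or $Y_1$.
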